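\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}

\usepackage{bm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\k}{{\bf k}}
\newcommand{\x}{{\bf x}}
\newcommand{\nn}{\nonumber}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\dtwo}{{\det}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Free energy and contact of a heavy mobile impurity in a Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the finite-temperature equation of state of a mobile impurity of mass $M$ in an ideal gas of fermions of mass $m$, exactly to first order in $m/M$ and for any scattering length $a$. This determines the factor that links the injection and ejection radio-frequency spectra beyond the static approximation. The recoil correction is an explicit integral over the two-body phase shift and, for an interaction of fixed short range, we bound the remainder down to temperatures of order $(m/M)\ln(M/m)\,T_F$. We use the bound to prove that an arbitrarily small recoil makes the thermodynamics non-monotonic in temperature. The free energy has a minimum for every $a$, located at $(\sqrt{24}/\pi^2)\sqrt{m/M}\,T_F$ at unitarity, and the Tan contact has a maximum for every $a<0$. In the zero-range limit, our correction agrees with the exact second and third cluster coefficients and gives all higher ones at unitarity in closed form.
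\end{abstract}

\maketitle

An impurity in a Fermi sea is one of the few strongly correlated systems for which theory and experiment can be compared quantitatively~\cite{Massignan2026}. In cold atomic gases, this \textit{Fermi polaron} has been realized with equal masses~\cite{Schirotzek2009,Yan2019} and with heavy potassium~\cite{Kohstall2012,Cetina2016} or cesium~\cite{Krom2026} atoms in lithium. The ratio of the fermion mass $m$ to the impurity mass $M$ plays a special role. A static impurity is just a potential for independent fermions, whereas the recoil of a mobile one couples all the fermions to each other.

The thermodynamics of the polaron is accessible through radio-frequency (rf) spectroscopy. Liu, Shi, Levinsen, and Parish~\cite{Liu2020} showed that the ejection and injection spectra at temperature $T=1/\beta$ satisfy $I_{\rm ej}(\omega)=e^{\beta\omega}e^{\beta\Delta F}I_{\rm inj}(-\omega)$, where $\Delta F$ is the impurity free energy and $\hbar=k_B=1$ (see also Ref.~\cite{Heyl2012}). This relation has now been used to measure $\Delta F$ for cesium impurities~\cite{Krom2026}. Liu \textit{et al.} obtained $\Delta F$ and the Tan contact $C$~\cite{Tan2008} exactly for $M=\infty$~\cite{Liu2020,Liu2020long}. For $M=m$, their variational approximation gave a non-monotonic dependence on $T$, which they attributed to recoil and which is supported by experiment~\cite{Yan2019} and quantum Monte Carlo~\cite{Ramachandran2024}. Heavy mobile impurities have since been described by the approximate mass-gap theory~\cite{Chen2025,Ramos2026a,Gong2026} and, at $T=0$, by diagrammatic Monte Carlo~\cite{Ramos2026b}. However, to our knowledge, exact finite-temperature results for a mobile impurity at strong coupling in three dimensions are limited to the first cluster coefficients of a non-degenerate gas~\cite{Gao2015,Endo2022}.

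In this Letter, we obtain the leading recoil correction to the static free energy $\Delta F_\infty$ for any degeneracy and any scattering length $a$. In the zero-range limit it reads
\begin{align}\label{eq:main}
\Delta F\simeq\Delta F_\infty+\frac1M\int d\nu(\epsilon)\left[\frac{n_F(\epsilon)}{\pi a}+\frac{2}{\pi^2}G(\epsilon)\right].
\end{align}
Here $n_F(\epsilon)=1/(e^{\beta(\epsilon-\mu)}+1)$, and
\begin{align}\label{eq:G}
G(\epsilon)=\int_0^\infty\! dq\,\bigg\{&\frac{\epsilon_q^2\,[n_F(\epsilon)-n_F(\epsilon_q)]}{(\epsilon_q-\epsilon)^2}\,L\Big(\frac{\epsilon_q-\epsilon}{2T}\Big)\nn\\
&-n_F(\epsilon)\bigg\},
\end{align}
with $\epsilon_q=q^2/(2m)$ and $L(y)=\coth y-1/y$. The measure $\nu$ runs over the scattering states and the bound state at $\epsilon_b=-1/(2ma^2)$:
\begin{align}\nn
\int d\nu\,\phi=\int_0^\infty\! dk\,\frac{k^2a^2}{1+k^2a^2}\,\phi(\epsilon_k)+\theta(a)\frac{\pi}{a}\,\phi(\epsilon_b).
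\end{align}

We also bound the error of the expansion, which allows us to show that recoil is \textit{sufficient} for non-monotonic behavior, however heavy the impurity. At fixed density, $\Delta F$ has a local minimum for every $a\neq0$, and $C$ has a local maximum for every $a<0$. For $m/M\to0$ they lie at
\begin{subequations}\label{eq:Tstar}
\begin{align}
\frac{T_{\rm min}}{T_F}&\simeq\left[\frac{12\sin^2\delta_F}{\pi^3(\delta_F-\sin\delta_F\cos\delta_F)}\,\frac mM\right]^{1/2},\label{eq:Tmin}\\
\frac{T_{\rm max}}{T_F}&\simeq\left[\frac{12}{\pi^3k_F|a|}\,\frac mM\right]^{1/2},\label{eq:Tmax}
\end{align}
\end{subequations}
where $T_F=E_F=k_F^2/(2m)$, and $\delta_F\in(0,\pi)$ is the phase shift at the Fermi surface, $\cot\delta_F=-1/(k_Fa)$.

Our proofs apply to an interaction with a fixed momentum cutoff $\Lambda$, which can be arbitrarily large. Equations~\eqref{eq:main} and \eqref{eq:Tstar} are the $\Lambda\to\infty$ limits of the resulting coefficients. We do not prove that the error bound is uniform in $\Lambda$, but we test this order of limits against few-body results obtained directly at zero range.

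\paragraph{Model ---}
We use the single-channel Hamiltonian of Ref.~\cite{Liu2020}, with the cutoff placed on the fermion momenta:
\begin{align}
\hat H=\frac{\hat{\bf P}^2}{2M}+\sum_\k(\epsilon_k-\mu)\hat f^\dag_\k\hat f_\k+u\,\hat\psi^\dag(\hat{\bf R})\hat\psi(\hat{\bf R}).
\end{align}
Here $\hat{\bf R}$ and $\hat{\bf P}$ refer to the impurity, and $\hat\psi({\bf R})=V^{-1/2}\sum_{k<\Lambda}e^{i\k\cdot{\bf R}}\hat f_\k$ in a periodic box of volume $V\to\infty$. We write $\alpha=m/M$ and $t=T/T_F$. The coupling obeys $1/u=m_r/(2\pi a)-m_r\Lambda/\pi^2$ with reduced mass $m_r=m/(1+\alpha)$, so that
\begin{align}\label{eq:u}
u=(1+\alpha)u_0,\qquad \frac1{u_0}=\frac{m}{2\pi a}-\frac{m\Lambda}{\pi^2}.
\end{align}
We take $\Lambda>k_F$ large enough that $u_0<0$, and $\mu(T)$ such that the density is fixed. The free energy and contact are
\begin{align}\nn
\Delta F=-T\ln\frac{Z_{\rm int}}{Z_{\rm med}Z_{\rm imp}},\quad C=-8\pi m_r\left.\frac{\partial\Delta F}{\partial(1/a)}\right|_{T,\mu},
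\end{align}
where the partition functions belong to the interacting system, the free medium, and the free impurity.

A static impurity is described by the $T$ matrix
\begin{align}\label{eq:T}
\TM(z)=\frac1{1/u-\Pi(z)}=u+\int\frac{d\rho(\epsilon)}{z-\epsilon},
\end{align}
where $\Pi(z)=\int_\k(z-\epsilon_k)^{-1}$ and $\int_\k\equiv\int_{k<\Lambda}d^3k/(2\pi)^3$. For $u=u_0$, the phase shift $\delta\in(0,\pi)$ satisfies
\begin{align}\label{eq:delta}
k\cot\delta=-\frac1a+\frac{2k}{\pi}\artanh\frac k\Lambda .
\end{align}
In the continuum, $d\rho=\sin^2\delta\,d\epsilon/(\pi^2N)$, with density of states $N=mk/(2\pi^2)$. For $a>0$, $\rho$ also has a point mass at the bound state. The finite-temperature form of Fumi's theorem~\cite{Fumi1955,Liu2020long} gives
\begin{align}\label{eq:fumi}
\Delta F_\infty=-\int\frac{d\epsilon}{\pi}\,\delta(\epsilon)\,n_F(\epsilon),\quad C_\infty=4m^2\!\int\! d\rho\,n_F,
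\end{align}
where $\delta=\pi$ between the bound state and the threshold, and $\delta=0$ elsewhere outside the continuum.

\paragraph{Recoil expansion ---}
For $0<s<\beta$, define
\begin{subequations}\label{eq:Phi}
\begin{align}
A(s)&=\int d\rho(\epsilon)\,n_F(\epsilon)\,e^{s(\epsilon-\mu)},\label{eq:A}\\
B(s)&=\int_\k k^2\,[1-n_F(\epsilon_k)]\,e^{-s(\epsilon_k-\mu)},\\
\Phi&=\frac12\int_0^\beta ds\,s\Big(1-\frac s\beta\Big)A(s)B(s).\label{eq:Phic}
\end{align}
\end{subequations}
Our central result is the expansion
\begin{align}\label{eq:exp}
\Delta F=\Delta F_\infty+\alpha F_1+R,\quad F_1=\frac1{u_0}\!\int\! d\rho\,n_F+\frac\Phi m,
\end{align}
with $F_1$ evaluated at $u=u_0$, together with the following bound. Fix $k_Fa$, $\Lambda/k_F$, and any $t_1>0$. Then there are constants $K,\eta_0>0$, independent of $M$ and $T$, such that
\begin{align}\label{eq:bound}
|R|+k_F\left|\frac{\partial R}{\partial(1/a)}\right|\le KT\eta^2,\quad\eta\equiv\frac\alpha t\ln\Big(e+\frac1t\Big),
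\end{align}
whenever $0<t\le t_1$ and $\eta\le\eta_0$. In particular, the factor $e^{\beta\Delta F}$ between the two rf spectra is determined with relative error $O(\eta^2)$.

To derive this, we integrate out the fermions along each imaginary-time path $\x(\tau)$ of the impurity, as in the effective-action approach to heavy particles~\cite{Sols1987,Rosch1995}. The Feynman-Kac formula gives $e^{-\beta\Delta F}=\avg{W[\x]}$. The average is over closed Brownian paths, extended periodically in $\tau$. Their increments are Gaussian, and $r=|\x(\tau+s)-\x(\tau)|$ has
\begin{align}\label{eq:r2}
\avg{r^2}=\frac{3s}{M}\Big(1-\frac s\beta\Big).
\end{align}
By Wick's theorem,
\begin{align}\label{eq:series}
W[\x]=\sum_{n\ge0}\frac{u^n}{n!}\int_0^\beta d\tau_1\cdots d\tau_n\det[g(\tau_i,\tau_j)],
\end{align}
where $g$ is the free fermion propagator along the path. It is antiperiodic in both times and, for $V\to\infty$,
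\begin{align}\nn
g(\tau+s,\tau)=\int_\k\frac{\sin kr}{kr}\,[1-n_F(\epsilon_k)]\,e^{-s(\epsilon_k-\mu)}.
\end{align}
Its equal-time value is $-n_\Lambda=-\int_\k n_F(\epsilon_k)$ for every path. Since $g$ is bounded, Hadamard's inequality shows that Eq.~\eqref{eq:series} converges uniformly in the path and in $V$. We may therefore take $V\to\infty$ term by term and drop the paths that wind around the box.

We need three standard facts about the regularized determinant $\dtwo(1+Y)$ of a Hilbert-Schmidt operator with norm $\|Y\|_2$~\cite{Simon}. It equals the Fredholm series with the diagonal of the kernel set to zero. It obeys $|\dtwo(1+Y)|\le e^{\|Y\|_2^2/2}$. Finally,
\begin{align}\nn
\dtwo[(1+Y)(1+Y')]=\dtwo(1+Y)\,\dtwo(1+Y')\,e^{-\Tr YY'}.
\end{align}
The first fact gives $W=e^{-\beta un_\Lambda}\dtwo(1+ug)$. Now write $g=g_0+D$, where $g_0$ belongs to a static path and has eigenvalues $-\Pi(\mu+i\omega_n)$ at the fermionic Matsubara frequencies. The operator $\TM=u(1+ug_0)^{-1}$ then has eigenvalues $\TM(\mu+i\omega_n)$. We have $1+ug=(1+ug_0)(1+\TM D)$ and $ug_0\TM=u-\TM$, and the kernel of $\TM-u$ at time difference $-s$ is $A(s)$. This yields the exact identity
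\begin{subequations}\label{eq:ident}
\begin{align}
\frac{W[\x]}{W[0]}&=e^{-X}\,\dtwo(1+\TM D),\\
X&=-\int_0^\beta d\tau\int_0^\beta ds\,A(s)\,D(\tau+s,\tau).
\end{align}
\end{subequations}
The static scattering is summed to all orders in $\TM$, while $D$ depends only on the displacement $r$ and vanishes with it. To lowest order $D=-r^2B(s)/6$, and Eq.~\eqref{eq:r2} gives $\avg X\simeq\beta\Phi/M$.

\paragraph{Bound on the remainder ---}
For the estimates we set $m=k_F=1$ and $\sigma=\min(s,\beta-s)$, and we let $K$ denote various constants independent of $M$ and $T$. We allow $u$ to be complex so that the result can be differentiated.

We first bound the $T$ matrix. The points $\mu+i\omega_n$ lie inside the two wedges $|{\rm Im}\,z|\ge\pi T/2+|{\rm Re}\,z-\mu|$. The closure of the union of these wedges over $0<t\le t_1$ meets the real axis only at $E_F$. There $\Pi$ is smooth from either side, with ${\rm Im}\,\Pi=\mp\pi N(E_F)\ne0$. Elsewhere in the wedges ${\rm Im}\,\Pi\neq0$ as well, and $\Pi\to0$ at infinity. By compactness, $|1/u_0-\Pi|\ge2c$ on all the wedges, for some $c>0$. Hence $|\TM(z)|\le1/c$ there for every $u$ in the disc $|1/u-1/u_0|\le c$.

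Let $\Gamma$ be the boundary of the wedges, oriented counterclockwise around the real axis. Converting the frequency sum for the kernel of $\TM-u$ into an integral gives
\begin{align}\label{eq:contour}
A(s)=\int_\Gamma\frac{dz}{2\pi i}\,\TM(z)\,n_F(z)\,e^{s(z-\mu)},
\end{align}
which extends Eq.~\eqref{eq:A} to the disc. On $\Gamma$ we have $|n_F(z)e^{s(z-\mu)}|\le Ke^{-\sigma|{\rm Re}\,z-\mu|}$, and thus
\begin{align}\label{eq:Abound}
\|\TM\|\le K,\qquad|A(s)|\le K/\sigma .
\end{align}

Next, $[1-n_F(\epsilon)]e^{-s(\epsilon-\mu)}\le e^{-\sigma|\epsilon-\mu|}$ for real $\epsilon$, and the density of states is bounded for $k<\Lambda$. Therefore $g_0(s)$ and $B(s)$ are at most $K/(1+\sigma)$. Taylor's theorem for $\sin(kr)/(kr)$ then gives
\begin{align}\label{eq:Dbound}
|D|\le K\frac{\min(1,r^2)}{1+\sigma},\quad\Big|D+\frac{r^2B}{6}\Big|\le\frac{Kr^4}{1+\sigma}.
\end{align}
Consequently, both $|X|$ and $\|D\|_2^2$ are at most $KQ$, where
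\begin{align}\nn
Q=\int_0^\beta d\tau\int_0^\beta ds\,\frac{r^2}{\sigma(1+\sigma)}.
\end{align}
From Eq.~\eqref{eq:r2}, $\avg{r^{2p}}\le K(\alpha\sigma)^p$ for $p\le4$. Applying Minkowski's inequality to $Q$, and to the bound $\|D\|_2^2\le K\iint r^4/(1+\sigma)^2$, we find
\begin{align}\label{eq:mom}
\avg{Q^4}^{1/4}\le K\eta,\qquad\avg{\|D\|_2^4}^{1/2}\le K\alpha^2\beta^2 .
\end{align}
Moreover, $Q$ is a nonnegative quadratic form in Gaussian variables. Diagonalizing it gives $\avg{e^{KQ}}\le(1-2K\avg Q)^{-1/2}\le2$ once $\eta_0$ is small enough.

The function $\zeta\mapsto\dtwo(1+\zeta Y)-1$ vanishes to second order at $\zeta=0$. For $\|Y\|_2\le1$, we apply Schwarz's lemma on $|\zeta|\le1/\|Y\|_2$, and otherwise we use the growth bound directly. In both cases $|\dtwo(1+Y)-1|\le3\|Y\|_2^2\,e^{\|Y\|_2^2/2}$. Equation~\eqref{eq:ident} thus implies, for every path,
\begin{align}
\left|\frac{W[\x]}{W[0]}-1+X\right|\le K\left(Q^2+\|D\|_2^2\right)e^{KQ}.
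\end{align}
By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:mom}, the right-hand side has average $O(\eta^2)$. Equations~\eqref{eq:Abound} and \eqref{eq:Dbound} also give $\avg X=\alpha\beta\Phi+O(\alpha^2\beta^2)$ and $|\Phi|\le K\ln(e+1/t)$. Taking the logarithm, we obtain
\begin{align}\label{eq:fixedu}
\Delta F=F_{\rm st}(u)+\alpha\Phi(u)+O(T\eta^2)
\end{align}
uniformly on the disc, where $F_{\rm st}=-T\ln W[0]$ and $F_{\rm st}(u_0)=\Delta F_\infty$.

It remains to insert $u=(1+\alpha)u_0$. We have
\begin{align}\nn
F_{\rm st}'(u)=n_\Lambda+T\sum_n(\TM\Pi^2)(\mu+i\omega_n),
\end{align}
which equals $u^{-2}\int d\rho\,n_F$ for real $u$. It is bounded on the disc because $T\sum_n|\Pi|^2=\int_0^\beta g_0^2\,ds\le K$. Cauchy's estimates therefore give $F_{\rm st}(u)=F_{\rm st}(u_0)+\alpha u_0F_{\rm st}'(u_0)+O(\alpha^2)$ and $\Phi(u)=\Phi(u_0)+O[\alpha\ln(e+1/t)]$. Both errors contribute $O(T\eta^2)$ to Eq.~\eqref{eq:fixedu}, which proves Eq.~\eqref{eq:exp} with $|R|\le KT\eta^2$. This bound holds for complex $1/a$ in a smaller disc of fixed radius, where $R$ is analytic. One more Cauchy estimate completes the proof of Eq.~\eqref{eq:bound}.

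\paragraph{Zero-range limit ---}
We now restore units and carry out the integral in Eq.~\eqref{eq:Phic}. With $\omega=\epsilon_q-\epsilon$,
\begin{align}\nn
\int_0^\beta ds\,s\Big(1-\frac s\beta\Big)e^{-s\omega}=\frac{1-e^{-\beta\omega}}{\omega^2}\,L\Big(\frac{\beta\omega}2\Big),
\end{align}
while $n_F(\epsilon)[1-n_F(\epsilon_q)](1-e^{-\beta\omega})=n_F(\epsilon)-n_F(\epsilon_q)$. Using Eq.~\eqref{eq:u}, we find
\begin{align}
F_1=m\int d\rho(\epsilon)\left[\frac{n_F(\epsilon)}{2\pi a}+\frac{G_\Lambda(\epsilon)}{\pi^2}\right],
\end{align}
where $G_\Lambda$ is Eq.~\eqref{eq:G} with the integral stopped at $\Lambda$. The subtraction in Eq.~\eqref{eq:G} is the term $-m\Lambda/\pi^2$ of $1/u_0$, and it cancels the linear divergence of $\Phi$.

The integrand of $G$ is regular at $\epsilon_q=\epsilon$ and is $O(q^{-2})$ at large $q$. The integral of its modulus is $O(\epsilon^{-2})$ at large $\epsilon$, and the continuum density of $\rho$ never exceeds $1/(\pi^2N)$. We can thus let $\Lambda\to\infty$ by dominated convergence. Since $d\rho\to(2/m^2)d\nu$, this gives Eq.~\eqref{eq:main}.

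The contact follows by differentiation, noting that $G$ does not depend on $a$. At unitarity, $\partial_{1/a}\int d\nu\,\phi=\pi\phi(0)/2$ and $C_\infty=8\int d\nu\,n_F$, so that to first order in $\alpha$,
\begin{align}\label{eq:Cunit}
C=(1-2\alpha)\,C_\infty-8\alpha\,G(0).
\end{align}

A simple test is a deeply bound dimer, for which $n_F(\epsilon_b)\to1$ and $G(\epsilon_b)\to-3\pi/(4a)-3\pi maT/4$. The correction in Eq.~\eqref{eq:main} becomes $-1/(2Ma^2)-3\alpha T/2$. This is the $O(\alpha)$ part of $-1/(2m_ra^2)-\frac32T\ln(1+\alpha)$, the exact binding energy plus the change in translational free energy.

A stronger test is the expansion in the fugacity $\xi=e^{\beta\mu}$ at unitarity. Expanding the Fermi functions in Eq.~\eqref{eq:Phi} leaves Gaussian integrals, and the subtraction turns the divergence at $s=0$ into a Hadamard finite part (f.p.):
\begin{align}\nn
\beta F_1=-\frac3{4\pi}\sum_{n\ge1}(-\xi)^n\;{\rm f.p.}\!\int_0^n dy\,\frac{\{y\}(1-\{y\})}{y^{5/2}(n-y)^{1/2}},
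\end{align}
where $\{y\}$ is the fractional part. The function $y^{-5/2}(n-y)^{-1/2}$ is the second derivative of $4(n-y)^{3/2}/(3n^2\sqrt y)$. Integrating by parts twice, we obtain
\begin{align}\label{eq:virial}
\beta F_1=\sum_{n\ge1}(-\xi)^n\bigg[\frac34-\frac2{\pi n^2}\sum_{l=1}^{n-1}\frac{(n-l)^{3/2}}{\sqrt l}\bigg].
\end{align}
The usual trap cluster coefficients are defined by $e^{-\beta\Delta F}=1+\sum_n(1+n\alpha)^{3/2}B_{n,1}\xi^n$~\cite{Endo2022}. With $e^{-\beta\Delta F_\infty}=\sqrt{1+\xi}$, Eq.~\eqref{eq:virial} gives them all to first order in $\alpha$. We recover the exact value $B_{1,1}=1/2$, and we find
\begin{align}\label{eq:B}
B_{2,1}\simeq-\frac18+\frac{\alpha}{2\pi},\quad B_{3,1}\simeq\frac1{16}-\frac{20\sqrt2-9}{36\pi}\,\alpha .
\end{align}

For the zero-range model at any $\alpha$ below the Efimov threshold, Gao, Endo, and Castin~\cite{Gao2015} derived $B_{2,1}=-\sum_\ell(2\ell+1)\int_0^\infty\frac{dS}{2\pi}\ln\lambda_\ell$, where
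\begin{align}\nn
\lambda_\ell=1+\frac{2}{\sin2\gamma}\int_{\pi/2-\gamma}^{\pi/2+\gamma}\!d\vartheta\,P_\ell\Big(\frac{\cos\vartheta}{\sin\gamma}\Big)\frac{\sinh S\vartheta}{\sinh S\pi}
\end{align}
and $\sin\gamma=\alpha/(1+\alpha)$. To first order in $\alpha$, $\lambda_0=1+1/\cosh(\pi S/2)$, $\lambda_1=1-\alpha S/[3\sinh(\pi S/2)]$, and $\lambda_{\ell\ge2}=1$. The two nonzero terms are $-1/8$ and $\alpha/(2\pi)$, exactly as in Eq.~\eqref{eq:B}.

For four bodies, Endo and Castin~\cite{Endo2022} tabulated values based on a conjectured formula. Their entries for $\alpha=0.0747$, $0.1$, and $0.2$ correspond to $\alpha/(\frac1{16}-B_{3,1})=7.38$, $7.90$, and $9.93$. These extrapolate linearly to $5.86$ at $\alpha=0$, consistent with the value $5.865$ from Eq.~\eqref{eq:B}.

\paragraph{Non-monotonic temperature dependence ---}
We return to fixed $\Lambda$, with $\delta_F$ given by Eq.~\eqref{eq:delta}, and consider $t\ll1$. The Sommerfeld expansion of Eq.~\eqref{eq:fumi}, with $\mu\simeq E_F(1-\pi^2t^2/12)$, yields
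\begin{align}\label{eq:somm}
\Delta F_\infty=E_\infty+\frac\pi{12}\,wE_Ft^2+O(t^4),
\end{align}
where $E_\infty$ is the static ground-state energy and $w=\delta_F-k_F\,d\delta/dk|_{k_F}$. Expanding $C_\infty$ in the same way shows that Eq.~\eqref{eq:somm} may be differentiated with respect to $1/a$.

For the recoil term, we insert $\TM(z)=\TM(\mu\pm i0)+O(|z-\mu|)$ into Eq.~\eqref{eq:contour} and use $\int d\epsilon\,n_F(\epsilon)e^{s(\epsilon-\mu)}=\pi T/\sin(\pi Ts)$. Treating $B$ similarly, we have for $\sigma\ge1/E_F$
\begin{align}
A(s)&=\frac{\sin^2\delta(\mu)}{\pi^2N(\mu)}\,\frac{\pi T}{\sin\pi Ts}+O(\sigma^{-2}),\nn\\
B(s)&=2m\mu N(\mu)\,\frac{\pi T}{\sin\pi Ts}+O(\sigma^{-2}).\nn
\end{align}
The product of the leading terms enters Eq.~\eqref{eq:Phic} through
\begin{align}\nn
\int_t^{1-t}dy\,\frac{\pi^2y(1-y)}{\sin^2\pi y}=2\ln\frac1t+{\rm const}+o(1).
\end{align}
The rest of the integrand is bounded by $K/(1+E_F\sigma)^2$, and for real $u$ it converges as $T\to0$ at a fixed distance from either endpoint. Its integral therefore has a limit, as does $\int d\rho\,n_F$. Thus
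\begin{align}\label{eq:log}
F_1=\frac2{\pi^2}E_F\sin^2\delta_F\,\ln\frac1t+f_1+o(1),
\end{align}
with $f_1$ independent of $T$. The terms other than the logarithm are analytic and uniformly bounded on the disc. By Vitali's theorem, Eq.~\eqref{eq:log} may also be differentiated with respect to $1/a$.

The logarithm has the form known for a Brownian particle with Ohmic friction~\cite{Hanggi2008}. It is the zero-point energy of the impurity motion at frequencies between $T$ and $E_F$, and heating the gas reduces it. The same coefficient multiplies $\ln(M/m)$ in the ground-state energy of the mass-gap theory, in agreement with diagrammatic Monte Carlo~\cite{Ramos2026b}. There the recoil energy, rather than $T$, provides the infrared cutoff.

Equations~\eqref{eq:somm} and \eqref{eq:log} compete when $t=y\sqrt\alpha$, with $y$ in a fixed compact interval of $(0,\infty)$. Crucially, Eq.~\eqref{eq:bound} applies in this regime and gives $R=O(\alpha^{3/2}\ln^2\alpha)=o(\alpha)$, and likewise for its derivative. Equation~\eqref{eq:delta} implies $\partial\delta_F/\partial(1/a)=\sin^2\delta_F/k_F$. Up to terms independent of $y$, we therefore have the uniform limits, as $\alpha\to0$,
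\begin{subequations}\label{eq:scaling}
\begin{align}
\frac{\Delta F}{\alpha E_F}&\to\frac{\pi w}{12}\,y^2-\frac2{\pi^2}\sin^2\delta_F\,\ln y,\label{eq:scF}\\
\frac{C}{\alpha k_F}&\to-\frac{\pi^2w'}{3}\,y^2+\frac{16}\pi\sin^3\delta_F\cos\delta_F\,\ln y,\label{eq:scC}
\end{align}
\end{subequations}
where $w'=k_F\,\partial w/\partial(1/a)$.

For $\Lambda\to\infty$, we have $w\to\delta_F-\sin\delta_F\cos\delta_F$ and $w'\to2\sin^4\delta_F$, so both are positive for all sufficiently large $\Lambda$. Equation~\eqref{eq:scF} then has a unique minimum, at $y^2=12\sin^2\delta_F/(\pi^3w)$. For $a<0$ we have $\cos\delta_F>0$, and Eq.~\eqref{eq:scC} has a unique maximum, at $y^2=24\sin^3\delta_F\cos\delta_F/(\pi^3w')$. Because the convergence is uniform, the exact $\Delta F$ and $C$ have local extrema for all sufficiently large finite $M$, and their positions converge to these values of $y$. Letting $\Lambda\to\infty$ gives Eq.~\eqref{eq:Tstar}.

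At unitarity, $T_{\rm min}\simeq(\sqrt{24}/\pi^2)\sqrt\alpha\,T_F$. For cesium in lithium, this leading-order estimate is about $0.11\,T_F$, not far below the temperature $0.19(3)\,T_F$ of Ref.~\cite{Krom2026}. The contact behaves differently because the logarithm in Eq.~\eqref{eq:scC} changes sign at $\delta_F=\pi/2$. For $1/a\ge0$, the zero-range scaling function decreases monotonically, so there is no maximum on the scale $\sqrt\alpha\,T_F$. Exactly at unitarity, $G(0)=-k_F[1+2t+O(t^2)]$, and Eq.~\eqref{eq:Cunit} becomes
\begin{align}
\frac{C}{8k_F}\simeq1-\frac{\pi^2}{12}t^2-\alpha(1-2t).
\end{align}
The recoil term still increases with temperature. However, it outweighs the static decrease only for $t\lesssim\alpha$, which lies outside the range of Eq.~\eqref{eq:bound}. We therefore make no claim about a maximum of the contact at $1/a=0$.

To conclude, we have extended the exact equation of state of the static Fermi polaron to a mobile impurity, to first order in the mass ratio and with a controlled error. We have shown that any small recoil produces a minimum of the free energy and, for negative scattering length, a maximum of the contact, at temperatures that scale as $\sqrt{m/M}\,T_F$. Both can be sought by combining injection and ejection spectroscopy in mass-imbalanced mixtures. Two open problems are to make the error bound uniform in the interaction range and to reach temperatures below the recoil energy, where the full determinant in Eq.~\eqref{eq:ident} must be retained.

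\end{document}
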